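\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\bU}{\mathbf U}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{\rho_0^{\natural}}
\newcommand{\Hy}{\mathscr H}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title{\bfseries Stable unsorted equilibria and relaxation rates for two-dimensional inhomogeneous viscous flows under a conservative force}
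\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Wang showed that weak limit points of two-dimensional inhomogeneous Navier--Stokes flow under a potential force are hydrostatic. We study which hydrostatic state is selected. In simply connected domains and in the gravitational channel, every sufficiently regular equilibrium whose density decreases at a positive rate along the potential gradient is nonlinearly stable. This includes equilibria that are not even local minimizers of the energy among their rearrangements. Near such a state the linearization is valid uniformly in time, and it determines the limit to first order without smoothness or wall conditions on the density. If the potential has a disconnected level set, an open set of data fails to relax to the sorted state. Hence sorting is not Baire generic in general.

In the no-slip channel we settle the conjecture of Jiang and Wang. Small compatible $H^4$ perturbations of a stable $H^4$ profile converge to the sorted state at rate $t^{-1}$, with no a priori assumption on the solution. The conjectured linear dependence on the size of the data holds for $H^5$ profiles and can fail for $H^s$ profiles whenever $s<5$.
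\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem and related results}

Consider a planar incompressible fluid of viscosity $\nu>0$, driven by a fixed potential $f$. Its density $\rho$, velocity $\bu$ and pressure $\Pi$ satisfy
\begin{equation}\label{main}
\begin{cases}
\rho(\partial_t\bu+\bu\cdot\nabla\bu)-\nu\Delta\bu+\nabla\Pi=-\rho\nabla f,\\
\partial_t\rho+\bu\cdot\nabla\rho=0,\qquad\Div\bu=0,\\
\bu|_{\partial\Omega}=0,\qquad(\rho,\bu)|_{t=0}=(\rho_0,\bu_0).
\end{cases}
\end{equation}
For bounded positive densities and $H^2$ velocities, Jiang and Wang \cite[Theorems 1.3 and 1.4]{JW} proved that $\bu$ tends to zero and that all weak limit points of $\rho$ are hydrostatic. See \cite{DWZZ} for earlier results on the Boussinesq system. Beyond hydrostatic balance, their theorem constrains the limit through the distribution of $\rho_0$ and the final energy, which is unknown. The limit is the sorted state of Lorenz \cite{Lorenz} precisely when all available potential energy is dissipated \cite[Theorem 1.5]{JW}.

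Section 8 of \cite{JW} raises two questions that we address here. The first is whether sorting is generic. The data that sort form a $G_\delta$ set, so the issue is whether they are dense. The second is a conjecture for gravity in a periodic channel: compatible $H^4$ perturbations of size $\eps$ of a stable $H^4$ profile should sort at rate $\eps(1+t)^{-1}$. In \cite[Theorem 1.14]{JW} this rate is conditional on an $H^4$ bound for all time. Unconditional results are due to Dalibard, Guillod and Leblond \cite{DGL} for Stokes--transport and to Park \cite{Park} for the Boussinesq system. Park assumes $\rho_s'\in H^4$.

Nonlinear stability in the energy norm was proved for densities affine in the potential by Jiang and Jiang \cite{JJ} and by Li, Tan and Wang \cite{LTW}. It was extended to $\rho_s=\varphi(f)$ with $\varphi'<0$ in \cite[Theorem 1.9]{JW}. Jiang and Zheng \cite{JZ} treat nonincreasing profiles under gravity in three dimensions. The last two results rest on a relative potential energy of the type introduced by Holliday and McIntyre \cite{HM}. All of these equilibria are sorted.

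When a level set of $f$ is disconnected, separate basins can carry different stable stratifications. The effect of such barriers on available potential energy has been studied in oceanography \cite{Stewart}. These equilibria are linearly stable \cite[Theorem 1.20]{JW}, but exchanging two arbitrarily small parcels between the basins lowers their energy. No energy--Casimir argument can therefore prove their stability in $L^2$.

Our contributions are as follows.
\begin{enumerate}[(i)]
\item \emph{Stability and selection.} We prove nonlinear stability without a variational characterization, and we identify the limiting density to first order (Theorems \ref{thm:stab} and \ref{thm:select}).
\item \emph{Genericity.} We show that sorting is not generic when a level set is disconnected (Theorem \ref{thm:generic}).
\item \emph{Unconditional rates.} We prove the conjectured rate and find the Sobolev threshold for its linear prefactor (Theorem \ref{thm:rate}).
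\end{enumerate}

\subsection{Assumptions and notation}

We write $\norm\cdot$ for the $L^2(\Omega)$ norm, $\nabla^\perp=(\partial_2,-\partial_1)$, and $\dot\bu=\partial_t\bu+\bu\cdot\nabla\bu$. Let $V$ be the space of solenoidal fields in $H^1_0$ and $H$ its closure in $L^2$. Set
\[
V_0=\nabla^\perp H^2_0(\Omega),\qquad V_f=\{\bv\in V:\bv\cdot\nabla f=0\}.
\]
The first four assumptions below are those of \cite{JW}.
\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} $\Omega$ is a bounded $C^{2,1}$ domain or the channel $\T_L\times(0,h)$, and $f\in W^{2,\infty}(\Omega)$. We exclude constant $f$.
\item\label{A2} $0<\alpha_1\le\rho_0\le\alpha_2$ a.e.
\item\label{A3} $\bu_0\in V\cap H^2$.
\item\label{A4} Every level set of $f$ has measure zero.
\item\label{A5} $V=V_0+V_f$.
\end{enumerate}
Assumption \ref{A5} holds for every $f$ when $\Omega$ is simply connected, since then $V=V_0$. It also holds for gravity in the channel and for radial potentials in an annulus, where a shear or a swirl in $V_f$ carries the net flux.

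\paragraph{Energy and sorting.} Put $E=\frac12\int\rho|\bu|^2+\int\rho f$. Under \ref{A4}, $\sigma^\natural$ is the nonincreasing function of $f$ that has the same distribution as $\sigma$.

\paragraph{Strictly stable states.} Let
\[
\mathcal A=\{\phi\in W^{1,\infty}(\Omega):\ \nabla\phi=w\nabla f\text{ for some }w\in H^2(\Omega)\}.
\]
We call a density $\rho_s$ with $\inf\rho_s>0$ \emph{strictly stable} if
\begin{equation}\label{strict}
\rho_s=\varphi(\phi),\qquad\phi\in\mathcal A,\quad\inf w>0,\qquad\varphi\in C^1(\R),\quad0<c\le-\varphi'\le C.
\end{equation}
Then $\nabla\rho_s=-\delta\nabla f$, where $\delta=-\varphi'(\phi)w$ lies between two positive constants. The choice $\phi=f$ gives the states of \cite[Theorem 1.9]{JW}. The choice $\phi=-\rho_s$ gives every positive density with $\nabla\rho_s=-\delta\nabla f$, $\delta\in H^2$ and $\inf\delta>0$.

Let $\Hy$ be the space of $\sigma\in L^2$ for which $\sigma\nabla f$ is a gradient. If $\sigma$ is Lipschitz and $\nabla\sigma$ is parallel to $\nabla f$, then $\sigma\nabla f$ annihilates both $V_0$ and $V_f$. Thus, under \ref{A5}, $\Hy$ contains $\mathcal A$ and all strictly stable states.

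\paragraph{Linearization.} The linearized system at $\rho_s$ is
\begin{equation}\label{lin}
\rho_s\partial_t\bv-\nu\Delta\bv+\nabla p=-\varrho\nabla f,\quad\partial_t\varrho=\delta\,\bv\cdot\nabla f,\quad\Div\bv=0,\quad\bv|_{\partial\Omega}=0.
\end{equation}
We denote by $\Pi_{\Hy}$ the orthogonal projection onto $\Hy$ in $L^2(\delta^{-1}d\bx)$.

\subsection{Statement of the main results}

\subsubsection*{A. Stability and selection of the limit}

\begin{theorem}\label{thm:stab}
Assume \ref{A1} and \ref{A5}, and let $\rho_s$ be strictly stable. There are $\eps_0,C>0$ such that, for all data satisfying \ref{A2}--\ref{A3} and $\eps\coloneqq\norm{\bu_0}+\norm{\rho_0-\rho_s}\le\eps_0$,
\begin{equation}\label{stab}
\sup_{t\ge0}\big(\norm{\bu(t)}^2+\norm{\rho(t)-\rho_s}^2\big)+\int_0^\infty\norm{\nabla\bu}^2\,dt\le C\eps^2.
\end{equation}
The constants depend only on $\Omega,f,\nu,\alpha_1,\alpha_2$, a bound for $\norm w_{H^2}$, and positive upper and lower bounds for $\rho_s$, $w$ and $-\varphi'$.
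\end{theorem}

\begin{theorem}\label{thm:select}
Assume in addition that $f\in C^2(\overline\Omega)$ and $\nabla f\ne0$ a.e. Let $(\rho_0^\eps,\bu_0^\eps)$ satisfy \ref{A2}--\ref{A3}, with
\[
\eps^{-1}(\bu_0^\eps,\rho_0^\eps-\rho_s)\to(\bv_0,\varrho_0)\quad\text{in }H\times L^2\text{ as }\eps\to0.
\]
Let $(\bv,\varrho)$ solve \eqref{lin} with data $(\bv_0,\varrho_0)$. Then
\begin{equation}\label{uniform}
\sup_{t\ge0}\big(\norm{\bu^\eps(t)-\eps\bv(t)}+\norm{\rho^\eps(t)-\rho_s-\eps\varrho(t)}\big)=o(\eps).
\end{equation}
Consequently, uniformly over the weak limit points $\rho_\infty^\eps$ of $\rho^\eps(t)$,
\begin{equation}\label{limit}
\norm{\rho_\infty^\eps-\rho_s-\eps\Pi_{\Hy}\varrho_0}=o(\eps),\qquad\norm{\rho_0^\eps}^2-\norm{\rho_\infty^\eps}^2=o(\eps^2).
\end{equation}
Moreover, $\limsup_{t\to\infty}\big(\norm{\bu^\eps}_{H^2}+\norm{\nabla\Pi^\eps+\rho^\eps\nabla f}\big)=o(\eps)$.
\end{theorem}

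\subsubsection*{B. Failure of generic sorting}

As in \cite[Section 8.1]{JW}, let $\mathfrak D_R$ consist of the data satisfying \ref{A2}--\ref{A3} with $\norm{\bu_0}_{H^2}\le R$. It carries the $H^1$ metric on velocities and the $L^1$ metric on densities. Let $\mathcal R_R$ be the subset on which $\rho(t)\to\rs$ in $L^2$.

\begin{theorem}\label{thm:generic}
Assume \ref{A1}, \ref{A4}, \ref{A5} and $\alpha_1<\alpha_2$. Suppose that $\{\bx\in\overline\Omega:f(\bx)=c\}$ is disconnected for some $c$. Let $\varphi$ be as in \eqref{strict}, with $\alpha_1<\varphi(f)<\alpha_2$ on $\overline\Omega$.
\begin{enumerate}[(1)]
\item Every $L^\infty$ neighborhood of $\varphi(f)$ contains a strictly stable state $\rho_s\ne\rho_s^\natural$. There is $r>0$ such that all admissible data with $\norm{\bu_0}+\norm{\rho_0-\rho_s}_{L^1}<r$ satisfy
\[
\inf_{t\ge0}\norm{\rho(t)-\rs}\ge\tfrac12\norm{\rho_s-\rho_s^\natural}.
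\]
In particular, for every $R>0$ the set $\mathcal R_R$ is neither dense nor residual in $\mathfrak D_R$.
\item Let $f\in C^2(\overline\Omega)$ and $\nabla f\ne0$ a.e., and apply Theorem \ref{thm:select} at the sorted state $\varphi(f)$. If $\varrho_0$ lies outside a certain proper closed subspace of $L^2$, then for all small $\eps$ the density $\rho^\eps(t)$ does not converge to $(\rho_0^\eps)^\natural$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:sharp}
In a simply connected domain, the theorem covers every potential satisfying \ref{A4} with two strict local minima. An example is gravity in a container with two basins. The condition on level sets is also necessary for the equilibria in (1): if $f\in C^2(\overline\Omega)$ has connected level sets, every strictly stable state is a decreasing function of $f$. See Section \ref{sec:generic}.
\end{remark}

\subsubsection*{C. Unconditional rates in the channel}

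\begin{theorem}\label{thm:rate}
Let $\Omega=\T_L\times(0,h)$ and $f=gx_2$ with $g>0$. Let $\rho_s\in H^4(0,h)$ satisfy $\rho_s>0$ and $\rho_s'<0$ on $[0,h]$.
\begin{enumerate}[(1)]
\item There are $\eps_0>0$ and a function $m$, with $m(\eps)\to0$ as $\eps\to0$, such that the following holds. If $\rho_0-\rho_s\in H^4\cap H^2_0$, $\bu_0\in V\cap H^3$ and $\eps\coloneqq\norm{\rho_0-\rho_s}_{H^4}+\norm{\bu_0}_{H^3}\le\eps_0$, then $\sup_t\norm{\rho(t)-\rho_s}_{H^4}\le m(\eps)$ and
\begin{equation}\label{rate}
\norm{\rho(t)-\rs}+\norm{\bu(t)}_{H^2}+\norm{\nabla\Pi(t)+\rs\nabla f}\le\frac{m(\eps)}{1+t}.
\end{equation}
\item If $\rho_s\in H^5(0,h)$, one can take $m(\eps)=C\eps$.
\item Suppose that for each $\varrho_0\in C_c^\infty(\Omega)$ there is $C$ such that the solutions with data $(\rho_s+\eps\varrho_0,0)$ satisfy $\norm{\rho(t)-\rs}\le C\eps(1+t)^{-1}$ for all small $\eps$ and all $t\ge0$. Then $\rho_s\in H^s_{\rm loc}(0,h)$ for every $s<5$.
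\end{enumerate}
\end{theorem}

Thus the convergence and the time exponent in \cite[Conjecture 8.2]{JW} hold under its stated hypotheses, and the whole conjecture holds for $H^5$ profiles. The linear prefactor fails, for example, for the $H^4$ profile $\rho_s=2-x_2+|x_2-\frac12|^{15/4}$ on $(0,1)$.

\subsection{Proof overview}

For stability we replace the potential energy $\int\rho f$ by $\int\rho\phi$, which $\rho_s$ does minimize among its rearrangements. Its derivative is a weighted dissipation plus an error that contains $\bu$ without derivatives. The coefficient of this error need not be small. We absorb it by showing that stable stratification suppresses the large-scale velocity in a time-integrated sense (Proposition \ref{prop:low}). Applying the resulting stability estimate at nearby equilibria gives the selection theorem.

In the channel we use the bilaplacian energy of \cite{DGL,Park} and the modified energy of \cite{JW}. The unknown is the vertical displacement, which avoids a fifth derivative of the profile. The variable inertia is controlled by an $L^1_tH^2_x$ bound on $\partial_t\bu$.

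\section{Preliminaries}

We use standard regularity for the Stokes and clamped biharmonic problems and Sobolev interpolation \cite{Galdi,LM}, together with the following facts.

\begin{lemma}[{\cite{JW}}]\label{lem:known}
Assume \ref{A1}--\ref{A3}.
\begin{enumerate}[(1)]
\item (Theorems 1.1 and 1.3, inequality (3.4).) Problem \eqref{main} has a unique global solution with $\bu\in C([0,\infty);H^2)$, $\nabla\bu\in L^1_{\rm loc}([0,\infty);L^\infty)$ and $\partial_t\bu\in C([0,\infty);L^2)\cap L^2(0,\infty;H^1)$. The density is continuous in $L^2$ and is transported by the measure-preserving flow. One has $E'=-\nu\norm{\nabla\bu}^2$, $\norm\bu_{H^1}+\norm{\partial_t\bu}\to0$, and
\[
\norm\bu_{H^2}\le C_0,\qquad\frac d{dt}\norm{\sqrt\rho\,\partial_t\bu}^2+\nu\norm{\nabla\partial_t\bu}^2\le C_0\norm{\nabla\bu}^2.
\]
Here $C_0$ depends on the data only through $\alpha_1,\alpha_2$ and a bound for $\norm{\bu_0}_{H^2}$.
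\item (Lemma 2.10, Theorem 1.5(4).) Under \ref{A4}, sorting is nonexpansive in $L^2$. If the slope of $\rs$ as a function of $f$ lies between two negative constants, then $\int(\rho(t)-\rs)f\asymp\norm{\rho(t)-\rs}^2$.
\item (Theorem 1.20(1), Section 7.1.) For a hydrostatic $\rho_s$ as in \eqref{strict}, system \eqref{lin} defines a semigroup on $H\times L^2$ whose generator has domain $(V\cap H^2)\times L^2$. Its solutions satisfy
\[
\frac d{dt}\int\big(\rho_s|\bv|^2+\delta^{-1}\varrho^2\big)=-2\nu\norm{\nabla\bv}^2,\qquad\norm{\bv(t)}_{H^2}+\norm{\varrho(t)-\Pi_{\Hy}\varrho_0}\to0.
\]
\end{enumerate}
\end{lemma}

The next lemma uses the classical device of weighting the stream function to obtain a solenoidal test field.

\begin{lemma}\label{lem:flux}
Assume \ref{A5}, and let $\phi\in\mathcal A$ with $\nabla\phi=w\nabla f$. Every solution satisfies
\[
\Big|\frac d{dt}\int\rho\phi+\nu\int w|\nabla\bu|^2\Big|\le C\norm w_{H^2}\big(\norm{\nabla\bu}+\norm{\dot\bu}\big)\norm\bu_{L^4}.
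\]
\end{lemma}

\begin{proof}
A field in $V$ has a stream function that is constant on each boundary component. The differences of these constants are $L^2$-continuous functionals of the field, and their common kernel is $V_0$. By \ref{A5} we can therefore write $\bu=\nabla^\perp\psi+\mathbf h$, where $\psi\in H^2_0$, $\mathbf h$ lies in a fixed finite-dimensional subspace of $V_f$, and
\[
\norm\psi_{W^{1,4}}+\norm{\mathbf h}_{H^1}\le C\norm\bu_{L^4}.
\]
Put $\bv=\nabla^\perp(w\psi)\in V$. Taking the curl of $\nabla\phi=w\nabla f$ gives $\nabla^\perp w\cdot\nabla f=0$, so $\bv\cdot\nabla f=w\,\bu\cdot\nabla f$. The product rule and the embeddings $H^2\subset W^{1,4}\subset L^\infty$ give
\[
\norm\bv+\norm{\nabla\bv-w\nabla\bu}\le C\norm w_{H^2}\norm\bu_{L^4}.
\]
By the transport equation and the momentum equation tested with $\bv$,
\[
\frac d{dt}\int\rho\phi=\int\rho\,\bv\cdot\nabla f=-\nu\int\nabla\bu:\nabla\bv-\int\rho\dot\bu\cdot\bv.
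\]
The last two displays prove the lemma.
\end{proof}

Assume \ref{A5}, fix a strictly stable $\rho_s$ and put $\theta=\rho-\rho_s$. Then
\begin{equation}\label{pert}
\rho\dot\bu-\nu\Delta\bu+\nabla P=-\theta\nabla f,\qquad\partial_t\theta+\Div(\theta\bu)=\delta\,\bu\cdot\nabla f.
\end{equation}
Define
\[
Q(T)=\sup_{[0,T]}\big(\norm\bu^2+\norm\theta^2\big)+\int_0^T\norm{\nabla\bu}^2\,dt.
\]

\begin{lemma}\label{lem:acc}
One has $Q(1)\le CQ(0)$. If $Q(T)\le1$, then
\[
\int_0^T\norm{\dot\bu}^2\,dt\le C\big(\norm{\nabla\bu_0}^2+Q(T)\big),
\]
with $C$ independent of $T$.
\end{lemma}

\begin{proof}
Put $y=\norm{\nabla\bu}^2$. Equations \eqref{pert} give $\frac d{dt}(\norm{\sqrt\rho\bu}^2+\norm\theta^2)+2\nu y\le C\norm\theta\norm\bu$, which proves the first claim.

Suppose $Q(T)\le1$. By Ladyzhenskaya's inequality and the Stokes estimate,
\[
\norm{\bu\cdot\nabla\bu}^2\le C\norm\bu\,y\,\norm\bu_{H^2}\le Cy\big(\norm{\partial_t\bu}+\norm{\bu\cdot\nabla\bu}+1\big).
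\]
Hence $\norm{\bu\cdot\nabla\bu}^2\le\eta\norm{\partial_t\bu}^2+C_\eta(y+y^2)$ for every $\eta>0$. Testing \eqref{pert} with $\partial_t\bu$ gives
\[
\frac d{dt}\Big(\frac\nu2y+\int\theta\,\bu\cdot\nabla f\Big)+\norm{\sqrt\rho\,\partial_t\bu}^2
=\int\rho\,\bu\cdot\nabla(\bu\cdot\nabla f)-\int\rho(\bu\cdot\nabla\bu)\cdot\partial_t\bu.
\]
The first term on the right is at most $Cy$. After integration in time,
\[
y(t)+\int_0^t\norm{\dot\bu}^2\le C\big(y(0)+Q(T)\big)+C\int_0^ty^2.
\]
Since $\int_0^Ty\le1$, Gronwall's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:bands}
Let $f\in C^2(\overline\Omega)$ and $\nabla f\ne0$ a.e. For $\sigma\in\Hy$ and $\varphi,\phi$ as in \eqref{strict}, the function $\sigma/\varphi'(\phi)$ lies in the $L^2$ closure of $\mathcal A$.
\end{lemma}

\begin{proof}
The critical values of $f$ and of $f|_{\partial\Omega}$ form a compact set $Z$, which is null by Sard's theorem. By the coarea formula, $f^{-1}(Z)$ is null. Let $I$ be a component of $\R\setminus Z$, and call the components of $f^{-1}(I)$ in $\overline\Omega$ \emph{bands}. On a band $\mathcal B$, the map $f$ is a proper submersion onto $I$, and so is its restriction to the boundary part. Hence $\mathcal B$ is $C^1$ diffeomorphic to the product of $I$ with a segment or a circle, with $f$ as first coordinate.

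If $\sigma\nabla f=\nabla q$, then $q$ is constant along the fibers. So $q$ and $\sigma$ are functions of $f$ on each band, and the same is true of $\phi$. Thus $\sigma/\varphi'(\phi)$ is an $L^2$ limit of finite sums of functions $\chi(f)\mathbf 1_{\mathcal B}$ with $\chi\in C_c^\infty(I)$. Each of these lies in $\mathcal A$, with $w=\chi'(f)\mathbf 1_{\mathcal B}\in C^2(\overline\Omega)$.
\end{proof}

\section{Stability of strictly stable equilibria}

\subsection{Suppression of the large-scale velocity}

Define $\mathsf M,\mathsf S,\mathsf B:V\to V'$ by the Hermitian forms
\[
\int\rho_s\bv\cdot\overline{\mathbf z},\qquad\nu\int\nabla\bv:\nabla\overline{\mathbf z},\qquad\int\delta(\bv\cdot\nabla f)(\overline{\mathbf z}\cdot\nabla f),
\]
respectively. We give $V$ the inner product defined by $\mathsf S$.

\begin{lemma}\label{lem:res}
For every $\eta>0$ there is $C_\eta$ with the following property. Suppose that $\omega\in\R\setminus\{0\}$, $\bv\in V$ and
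\[
(-\omega^2\mathsf M+i\omega\mathsf S+\mathsf B)\bv=\omega^2G_2+i\omega G_1+G_0,
\]
where $G_j\in V'$ and $G_0$ vanishes on $V_f$. Then, with $G=\sum_j\norm{G_j}_{V'}$,
\[
\norm\bv^2\le\eta\norm\bv_V^2+C_\eta G^2.
\]
\end{lemma}

\begin{proof}
Pair the equation with $\bv$. For $|\omega|\ge\omega_1$, with $\omega_1\ge1$ large and fixed, the real part gives $\norm\bv^2\le CG\norm\bv_V$. For $\omega_0\le|\omega|\le\omega_1$, the imaginary part gives $\norm\bv_V\le C(\omega_0)G$. It remains to treat $|\omega|\le\omega_0$ for a suitable $\omega_0\in(0,1)$.

Split $\bv=\bv^0+\bv^1$ with $\bv^0\in V_f$ and $\bv^1\in V_f^\perp$. Pair the equation with $\bv^0$ and divide by $\omega$. Since $\mathsf B\bv$ and $G_0$ annihilate $\bv^0$,
\[
\norm{\bv^0}_V\le C\omega_0\norm\bv_V+G.
\]
The real part of the pairing with $\bv$ gives
\[
\norm{\bv^1\cdot\nabla f}^2\le C\omega_0^2\norm\bv_V^2+CG\norm\bv_V.
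\]
Finally, for every $\eta'>0$ there is $C_{\eta'}$ such that
\[
\norm{\mathbf z}^2\le\eta'\norm{\mathbf z}_V^2+C_{\eta'}\norm{\mathbf z\cdot\nabla f}^2\qquad(\mathbf z\in V_f^\perp).
\]
Otherwise there would be a bounded sequence in $V_f^\perp$ with $\norm{\mathbf z_n}=1$ and $\mathbf z_n\cdot\nabla f\to0$. By Rellich's theorem a subsequence would have a nonzero limit in $V_f\cap V_f^\perp$. The three displays give the claim on choosing first $\eta'$ and then $\omega_0$ small.
\end{proof}

\begin{proposition}\label{prop:low}
For every $\eta>0$ there is $C_\eta$, independent of $T$, such that $Q(T)\le1$ implies
\[
\int_0^T\norm\bu_{L^4}^2\,dt\le\eta\,Q(T)+C_\eta\big(Q(0)+Q(T)^{3/2}\big).
\]
\end{proposition}

\begin{proof}
By Ladyzhenskaya's inequality it suffices to prove the bound with $L^2$ in place of $L^4$. For real $\mathbf z\in V$, set
\begin{align*}
\langle\beta,\mathbf z\rangle&=\int\theta\,\mathbf z\cdot\nabla f,&
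\langle F_0,\mathbf z\rangle&=\int\theta\,\bu\cdot\nabla(\mathbf z\cdot\nabla f),\\
\langle F_1,\mathbf z\rangle&=\int\rho\,\bu\otimes\bu:\nabla\mathbf z,&
\langle F_2,\mathbf z\rangle&=\int\theta\,\bu\cdot\mathbf z.
\end{align*}
Both $\beta$ and $F_0$ vanish on $V_f$. On $(0,T)$, system \eqref{pert} yields
\begin{equation}\label{abstract}
(\mathsf M\bu+F_2)'+\mathsf S\bu+\beta=F_1,\qquad\beta'=\mathsf B\bu+F_0.
\end{equation}
Since $\theta$ is bounded, $\norm\theta_{L^4}^2\le C\norm\theta$. Hence
\begin{equation}\label{sources}
\sum_j\int_0^T\norm{F_j}_{V'}^2\le C\int_0^T\big(\norm\theta_{L^4}^2+\norm\bu^2\big)\norm{\nabla\bu}^2\le CQ(T)^{3/2}.
\end{equation}

For $t>T$, set $F_j=0$ and replace $(\bu,\theta)$ by the solution of \eqref{lin} that starts at time $T$ from $(\bu_T,\theta(T))$. Here $\bu_T\in H$ is defined by
\[
\int\rho_s\bu_T\cdot\mathbf z=\int\rho(T)\bu(T)\cdot\mathbf z\qquad(\mathbf z\in H).
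\]
Then $\mathsf M\bu+F_2$ and $\beta$ are continuous across $T$, so \eqref{abstract} holds on $(0,\infty)$. By Lemma \ref{lem:known}(3), $\beta$ is bounded and $\int_0^\infty\norm\bu_V^2\le CQ(T)$.

Extend all these functions by zero to $t<0$ and take Fourier transforms in time. Eliminating $\widehat\beta$ gives, for almost every $\omega$,
\[
(-\omega^2\mathsf M+i\omega\mathsf S+\mathsf B)\widehat\bu
=\omega^2\widehat F_2+i\omega(\widehat F_1+\rho_0\bu_0)-\widehat F_0-\beta(0).
\]
For $|\omega|\le1$, apply Lemma \ref{lem:res} with the displayed grouping of terms. For $|\omega|>1$, put the two initial terms into $G_2$, where they acquire the factors $\omega^{-1}$ and $\omega^{-2}$. By \eqref{sources} and Plancherel's theorem, $\int_\R G^2\,d\omega\le C(Q(0)+Q(T)^{3/2})$. Integrating the conclusion of Lemma \ref{lem:res} in $\omega$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}

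By Lemma \ref{lem:acc}, $Q(1)\le C\eps^2$. So there is $t_1\in[0,1]$ with $\norm{\bu(t_1)}_{H^1}+\norm{\theta(t_1)}\le C\eps$. Restarting at $t_1$, we may assume that $\norm{\nabla\bu_0}\le C\eps$.

Define the relative energy with respect to $\phi$,
\[
\mathcal H(t)=\int_\Omega\int_{\rho_s(\bx)}^{\rho(t,\bx)}\big(\phi(\bx)-\varphi^{-1}(r)\big)\,dr\,d\bx.
\]
The bounds on $\varphi'$ give $\mathcal H\asymp\norm\theta^2$. Since the distribution of $\rho$ is conserved, $\mathcal H'=\frac d{dt}\int\rho\phi$. Also $\frac d{dt}\norm{\sqrt\rho\bu}^2=2\int\rho\dot\bu\cdot\bu$. Lemma \ref{lem:flux} and $\inf w>0$ therefore give
\[
Q(T)\le C\eps^2+C\int_0^T\big(\norm{\nabla\bu}+\norm{\dot\bu}\big)\norm\bu_{L^4}\,dt.
\]
As long as $Q(T)\le1$, Lemma \ref{lem:acc} and Young's inequality reduce this to
\[
Q(T)\le C\eps^2+C\int_0^T\norm\bu_{L^4}^2\,dt.
\]
Apply Proposition \ref{prop:low} with $C\eta=\frac12$ to obtain $Q(T)\le C\eps^2+CQ(T)^{3/2}$. The function $Q$ is continuous and $Q(0)\le C\eps^2$. For small $\eps$ it follows that $Q(T)\le C\eps^2$ for all $T$.

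The compactness constant in Lemma \ref{lem:res} depends only on $\Omega,f,\nu$ and $\eta'$. Every other constant depends on $\rho_s$ only through the bounds listed in the theorem. \qed

\section{Selection of the limit and genericity}

\subsection{Proof of Theorem \ref{thm:select}}

We drop the superscript $\eps$ and put $(\bU,\Theta)=\eps^{-1}(\bu,\theta)$. By Theorem \ref{thm:stab}, this pair is bounded in $L^2$ uniformly in $t$ and small $\eps$.

\emph{Bounded time intervals.} First let $(\bv,\varrho)$ be any solution of \eqref{lin} with $\bv(0)\in V\cap H^2$. Then $\bv\in C(H^2)\cap C^1(L^2)$ and $\varrho\in C^1(L^2)$. Subtracting the momentum equations gives
\[
\rho(\partial_t+\bu\cdot\nabla)(\bU-\bv)-\nu\Delta(\bU-\bv)+\nabla p
=-(\Theta-\varrho)\nabla f-\theta\,\partial_t\bv-\rho\,\bu\cdot\nabla\bv.
\]
The last two terms tend to zero in $L^\infty(0,T;L^{4/3})$. For any smooth function $\widetilde\varrho$,
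\[
(\partial_t+\bu\cdot\nabla)(\Theta-\widetilde\varrho)=\delta(\bU-\bv)\cdot\nabla f+\partial_t(\varrho-\widetilde\varrho)-\bu\cdot\nabla\widetilde\varrho,
\]
and the last term tends to zero in $L^\infty(0,T;L^2)$. Apply the $L^2$ energy estimates and Gronwall's inequality to these two equations. Let $\eps\to0$, and then let $\widetilde\varrho\to\varrho$ in $C^1([0,T];L^2)$. This gives
\[
\limsup_{\eps\to0}\sup_{[0,T]}\norm{(\bU-\bv,\Theta-\varrho)}\le C_T\limsup_{\eps\to0}\norm{(\bU-\bv,\Theta-\varrho)(0)}.
\]
Since $V\cap H^2$ is dense in $H$ and the linear semigroup is bounded, \eqref{uniform} follows on every bounded interval.

\emph{Large times.} Let $\sigma=\Pi_{\Hy}\varrho_0$ and $\kappa>0$. Choose $T$ such that $\norm{\bv(t)}+\norm{\varrho(t)-\sigma}\le\kappa$ for $t\ge T$. By Lemma \ref{lem:bands}, choose $\zeta\in\mathcal A$ with $\norm{\varphi'(\phi)\zeta-\sigma}\le\kappa$. For small $\eps$, the state
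\[
\rho_s^\eps=\varphi(\phi+\eps\zeta)=\rho_s+\eps\varphi'(\phi)\zeta+o(\eps)
\]
is strictly stable. The bounds listed in Theorem \ref{thm:stab} hold for it up to a factor of two. The first step gives $\norm{\bu(T)}+\norm{\rho(T)-\rho_s^\eps}\le3\kappa\eps$ for small $\eps$. Theorem \ref{thm:stab}, applied at $\rho_s^\eps$, then yields
\[
\sup_{t\ge T}\big(\norm{\bu(t)}+\norm{\rho(t)-\rho_s-\eps\sigma}\big)\le C\kappa\eps,
\]
with $C$ independent of $\kappa$. This proves \eqref{uniform}.

If $\rho(t_n)\rightharpoonup\rho_\infty$, conservation of $\norm\rho$ gives $\norm{\rho_0}^2-\norm{\rho_\infty}^2=\lim\norm{\rho(t_n)-\rho_\infty}^2$. Together with weak lower semicontinuity, this proves \eqref{limit}. For the last assertion, absorb $(\rho_s+\eps\sigma)\nabla f$ into the pressure, apply the Stokes estimate, and use $\norm{\dot\bu(t)}\to0$. \qed

\subsection{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

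\emph{Two branches.} For small $\ell>0$, compactness splits $\{\bx\in\overline\Omega:|f-c|\le\ell\}$ into disjoint compact sets $U_1,U_2$, each meeting $\{f=c\}$. A path can leave $U_i$ only at a level $c\pm\ell$. As $\overline\Omega$ is path connected, each $f(U_i)$ contains $[c-\ell,c]$ or $[c,c+\ell]$.

If the two intervals obtained are different, join the levels $c-\ell$ and $c+\ell$ by a path. Some subpath joins these levels within a single $U_i$, and then $f(U_i)$ contains both intervals. In every case $f(U_1)\cap f(U_2)$ contains a nonempty open interval $I\subset(c-\ell,c+\ell)$. Fix a nonzero $\chi\in C_c^\infty(I)$ with $\chi\ge0$, and put $\zeta=\chi(f)\mathbf 1_{U_1}$. Then $\zeta\in\mathcal A$, with weight $\chi'(f)\mathbf 1_{U_1}\in W^{2,\infty}$.

\emph{Proof of (1).} For small $\kappa>0$, the state $\rho_s=\varphi(f+\kappa\zeta)$ is strictly stable and takes values in $(\alpha_1,\alpha_2)$. Choose $\bx\in U_1$ with $\zeta(\bx)>0$, and then $\mathbf y\in U_2$ with
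\[
f(\bx)<f(\mathbf y)<f(\bx)+\kappa\zeta(\bx).
\]
Then $\rho_s(\bx)<\rho_s(\mathbf y)$. These strict inequalities persist near $\bx$ and $\mathbf y$, so $\rho_s\ne\rho_s^\natural$. By Theorem \ref{thm:stab} and nonexpansivity of sorting, small perturbations satisfy
\[
\norm{\rho(t)-\rs}\ge\norm{\rho_s-\rho_s^\natural}-C\big(\norm{\bu_0}+\norm{\rho_0-\rho_s}\big).
\]
Since $\norm{\rho_0-\rho_s}^2\le\alpha_2\norm{\rho_0-\rho_s}_{L^1}$, this proves (1).

\emph{Proof of (2).} Let $\mathscr F\subset L^2$ be the closed subspace of functions of $f$. Almost every level in $I$ is regular and meets both $U_1$ and $U_2$ in curves of positive length. By the coarea formula, $\zeta\in\Hy\setminus\mathscr F$. Thus $\Pi_{\Hy}^{-1}(\mathscr F)$ is a proper closed subspace. If $\varrho_0$ lies outside it, \eqref{limit} shows that $\rho_\infty^\eps\notin\mathscr F$ for small $\eps$. But $(\rho_0^\eps)^\natural\in\mathscr F$. \qed

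\medskip
To justify Remark \ref{rem:sharp}, suppose all level sets are connected. Then at most one band lies over each component of $\R\setminus Z$, so $w=w_*(f)$ outside $f^{-1}(Z)$ for a bounded positive function $w_*$. Along a smooth path $\gamma$ from $\bx$ to $\mathbf y$, the derivative $(f\circ\gamma)'$ vanishes almost everywhere on the preimage of the null set $Z$. Hence $\phi(\mathbf y)-\phi(\bx)=\int_{f(\bx)}^{f(\mathbf y)}w_*$, and $\rho_s$ is a decreasing function of $f$.

\section{Unconditional rates in the channel}

Overbars denote horizontal averages, and $H^{-2}=(H^2_0)'$. Constants may depend on $\rho_s$.

\subsection{The vertical displacement}

For small $\eps$, $\rho_0$ decreases in $x_2$ and has the same wall values as $\rho_s$. We can therefore write
\begin{equation}\label{disp}
\rho=\rho_s(x_2+\vartheta),\qquad\partial_t\vartheta+\bu\cdot\nabla\vartheta=-u_2.
\end{equation}
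With $F=\rho_s^{-1}$ we have $\vartheta_0=F(\rho_0)-F(\rho_s)\in H^4\cap H^2_0$. Put
\[
e=\norm{\vartheta_0}_{H^4}+\norm{\bu_0}_{H^3}.
\]
The functions $\sigma_\tau=\rho_s+\tau(\rho_0-\rho_s)$, $0\le\tau\le1$, are bounded in $H^4$ and satisfy $|\partial_2\sigma_\tau|\ge c$. The chain rule and a vertical change of variable give $\norm{G(\sigma_\tau)}_{H^4}\le C\norm G_{H^4}$. Approximating $F$ in $H^4$ by smooth functions shows that $e\to0$ uniformly as $\eps\to0$. If $\rho_s\in H^5$, the identity
\[
\vartheta_0=(\rho_0-\rho_s)\int_0^1F'(\sigma_\tau)\,d\tau
\]
gives $e\le C\eps$. The same two arguments bound $\norm{\rho-\rho_s}_{H^4}$ in terms of $\norm\vartheta_{H^4}$. Parts (1) and (2) of Theorem \ref{thm:rate} thus follow from the next proposition.

\begin{proposition}\label{prop:H4}
If $e$ is small, then $\sup_t\norm{\vartheta(t)}_{H^4}\le Ce$, and \eqref{rate} holds with $Ce$ in place of $m(\eps)$.
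\end{proposition}

\subsection{Proof of Proposition \ref{prop:H4}}

We may assume $e>0$. On an interval $[0,T]$ put
\[
K=e+\sup_{[0,T]}\norm\vartheta_{H^4},\qquad Y=\norm{\nabla\bu}+\norm{\nabla\partial_t\bu},\qquad D=\norm{\partial_1\vartheta}_{H^2}.
\]
We assume that $K$ is below a small fixed constant and prove $K\le Ce$, with $C$ independent of $T$. Time integrals are restricted to $[0,T]$. The regularity needed for this continuity argument is checked in Step 4.

On the walls $\bu=0$ and $\nabla u_2=0$. There \eqref{disp} gives $\partial_t\vartheta=0$ and $\partial_t\partial_2\vartheta=-\partial_2u_1\partial_1\vartheta=0$. Hence $\vartheta(t)\in H^2_0$ and $\norm\vartheta_{H^4}\asymp\norm{\Delta^2\vartheta}$.

\medskip
\emph{Step 1. Decay.} The profile $\rs$ is the inverse of the horizontal average of the inverses of $\rho_0(x_1,\cdot)$. Its slope therefore lies between two fixed negative constants. Following \cite[Section 5]{JW}, set
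\[
\mathfrak F=E-\int\rs f+\kappa\norm{\sqrt\rho\,\partial_t\bu}^2.
\]
For a small fixed $\kappa>0$, Lemma \ref{lem:known} gives
\[
\mathfrak F'\le-cY^2,\qquad\mathfrak F\asymp\norm\bu^2+\norm{\partial_t\bu}^2+\norm{\rho-\rs}^2.
\]
Let $q=\vartheta-\bar\vartheta$. The profile $\rho_s(x_2+\bar\vartheta)$ is sorted, so nonexpansivity gives
\[
\norm{\rho-\rs}\le2\norm{\rho-\rho_s(x_2+\bar\vartheta)}\le C\norm q.
\]
Together with the momentum equation at $t=0$, this shows $\mathfrak F(t)\le\mathfrak F(0)\le Ce^2$. Since $\norm{\bu\cdot\nabla\bu}\le C\norm\bu\norm\bu_{H^2}$, the Stokes estimate yields
\begin{equation}\label{stokes}
\norm\bu_{H^2}+\norm{\nabla\Pi+\rs\nabla f}\le C\mathfrak F^{1/2}.
\end{equation}

The curl of the momentum equation is $g\partial_1\rho=\curl(\nu\Delta\bu-\rho\dot\bu)$. Also $\partial_1\rho=\rho_s'(x_2+\vartheta)\partial_1\vartheta$, and $1/\rho_s'(x_2+\vartheta)$ is bounded in $H^3$. Hence
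\begin{equation}\label{dual}
\norm{\partial_1\rho}_{H^{-2}}+\norm{\partial_1\vartheta}_{H^{-2}}+\norm q_{H^{-2}}\le CY.
\end{equation}
Therefore $\norm q^2\le CY\norm q_{H^2}\le CY\norm q^{1/2}K^{1/2}$. Since also $\norm\bu+\norm{\partial_t\bu}\le C\min(K,Y)$, we obtain $\mathfrak F\le CK^{2/3}Y^{4/3}$. Thus $\mathfrak F'\le-c\mathfrak F^{3/2}/K$, and
\begin{equation}\label{decay}
\mathfrak F(t)+\int_t^TY^2\le Ce^2(1+et/K)^{-2}.
\end{equation}
Apply H\"older's inequality on $[0,K/e]$ and on the subsequent dyadic intervals. This gives
\begin{equation}\label{Yp}
\int_0^TY^p\le C_pe^p(K/e)^{1-p/2}\le C_pK^p\qquad(2/3<p\le2).
\end{equation}

\medskip
\emph{Step 2. The acceleration.} We claim that
\begin{equation}\label{ut}
\int_0^T\norm{\partial_t\bu}_{H^2}\,dt\le C\sqrt{eK}.
\end{equation}
The field $\ba=\partial_t\bu$ solves
\begin{equation}\label{aeq}
\rho\partial_t\ba-\nu\Delta\ba+\nabla\partial_t\Pi=(\bu\cdot\nabla\rho)(\dot\bu+g\be_2)-\rho(\bu\cdot\nabla\ba+\ba\cdot\nabla\bu).
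\end{equation}
The right side has $L^2$ norm at most $CY$. Testing with $\partial_t\ba$ and using the Stokes estimate gives $\nu\frac d{dt}\norm{\nabla\ba}^2+c\norm\ba_{H^2}^2\le CY^2$. With a time cutoff that vanishes at $\tau/2$, we deduce
\begin{equation}\label{dyadic}
\int_\tau^{2\tau}\norm\ba_{H^2}\,dt\le C(1+\tau)^{1/2}\Big(\int_{\tau/2}^{2\tau}Y^2\,dt\Big)^{1/2}.
\end{equation}
By \eqref{decay}, the sum over dyadic $\tau\ge1$ is at most $C\sqrt{eK}$.

For small times we must allow $\ba(0)$ to have a nonzero tangential trace. We have
\[
\ba(0)=\rho_0^{-1}\big(\nu\Delta\bu_0-g(\rho_0-\rho_s)\be_2-\nabla P(0)\big)-\bu_0\cdot\nabla\bu_0\in H.
\]
This is a Neumann problem for $P(0)$ with a Lipschitz coefficient, and its $H^2$ estimate gives $\norm{\ba(0)}_{H^1}\le Ce$. Write $\ba(0)=\nabla^\perp\psi+c_0\be_1$ with $\psi\in H^2\cap H^1_0$. Let $\chi_\ell(x_2)$ be a smooth cutoff that vanishes within distance $\ell$ of the walls and equals one beyond distance $2\ell$. On the strips of width $2\ell$, the $L^2$ norms of $\nabla\psi$ and $\psi$ are $O(e\ell^{1/2})$ and $O(e\ell^{3/2})$. Thus $\bb=\nabla^\perp(\chi_\ell\psi)+c_0\chi_\ell\be_1\in V$ satisfies
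\[
\norm{\ba(0)-\bb}+\ell\norm{\nabla\bb}\le Ce\ell^{1/2}.
\]
Test \eqref{aeq} with $\ba-\bb$ and use $\norm\ba+\norm{\nabla\bu}\le Ce$. This gives
\[
\frac d{dt}\norm{\sqrt\rho(\ba-\bb)}^2+\nu\norm{\nabla\ba}^2\le Ce^2/\ell.
\]
Taking $\ell\asymp\sqrt\tau$, we get $\int_0^{2\tau}Y^2\le Ce^2\sqrt\tau$ for $\tau\le1$. The sum of \eqref{dyadic} over dyadic $\tau<1$ is therefore at most $Ce$. This proves \eqref{ut}.

\medskip
\emph{Step 3. The $H^4$ bound.} Let $\bv=\nabla^\perp\Psi$, where $\Psi\in H^2_0$ solves $\nu\Delta^2\Psi=-g\partial_1\rho$. This is the Stokes velocity generated by the force $-g\rho\be_2$. By \eqref{dual} and elliptic regularity, $\norm\bv_{H^1}\le CY$ and $\norm\bv_{H^5}\le CD$. Hence
\begin{equation}\label{vs}
\norm\bv_{H^s}\le CY^{(5-s)/4}D^{(s-1)/4}\qquad(1\le s\le5).
\end{equation}
The remainder $\bu-\bv$ is the Stokes velocity generated by $-\rho\dot\bu$. Using $\norm{\bu\cdot\nabla\bu}_{H^2}\le C\norm\bu_{H^1}\norm\bu_{H^4}$ and $\norm\bu_{H^1}\le Ce$, we obtain
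\begin{equation}\label{remainder}
\norm{\bu-\bv}_{H^4}\le C\big(\norm{\partial_t\bu}_{H^2}+YD\big).
\end{equation}

The function $W=\Delta^2\vartheta$ satisfies
\[
(\partial_t+\bu\cdot\nabla)W=-\Delta^2u_2-[\Delta^2,\bu\cdot\nabla]\vartheta.
\]
The right side is linear in $\bu$, and the contribution of $\bu-\bv$ has $L^2$ norm at most $C\norm{\bu-\bv}_{H^4}$. The contribution of $\bv$ is
\begin{align*}
&-(1+\partial_2\vartheta)\Delta^2v_2-\partial_1\vartheta\,\Delta^2v_1-4\sum_{i,j}\partial_j\Delta v_i\,\partial_i\partial_j\vartheta\\
&\qquad+O\big(|\nabla^2\bv||\nabla^3\vartheta|+|\nabla\bv||\nabla^4\vartheta|\big).
\end{align*}
In the first line, each term in which $\vartheta$ carries a derivative $\partial_1$ has norm at most $CD^2$. The second line has norm at most $CK\norm\bv_{H^{5/2}}$. For the two other terms we use
\[
\nu\Delta^2v_2=g\partial_1^2\rho,\qquad(1+\partial_2\vartheta)\partial_1\rho=\partial_2\rho\,\partial_1\vartheta,\qquad\partial_2v_2=-\partial_1v_1.
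\]
Taking one derivative $\partial_1$ outside each of these two products costs a further $O(D^2)$. With $N=-(g/\nu)\partial_2\rho\ge c$ and $J=4\Delta v_1\,\partial_2^2\vartheta$, we arrive at
\begin{equation}\label{Weq}
\begin{gathered}
(\partial_t+\bu\cdot\nabla)W=\partial_1(N\partial_1\vartheta)+\partial_1J+\mathcal E,\\
\norm{\mathcal E}\le C\big(D^2+K\norm\bv_{H^{5/2}}+\norm{\bu-\bv}_{H^4}\big).
\end{gathered}
\end{equation}

The coefficient $N$ is bounded in $H^3$, and $N\partial_1\vartheta\in H^3\cap H^2_0$. Integration by parts gives
\[
\int W\,\partial_1(N\partial_1\vartheta)=-\int\Delta\partial_1\vartheta\,\Delta(N\partial_1\vartheta)\le-2cD^2+CD\norm{\partial_1\vartheta}_{H^1}\le-cD^2+CY^2.
\]
The last step uses \eqref{dual} and $\norm\cdot_{H^1}\le\eta\norm\cdot_{H^2}+C_\eta\norm\cdot_{H^{-2}}$.

The function $J$ is not clamped, so we transfer only a fraction of a derivative. Let a subscript $k$ denote a horizontal Fourier component, regarded as a function on $\Omega$. Since $2/5<1/2$, one has $[L^2,H^2_0]_{1/5}=H^{2/5}$, with no boundary condition. Therefore
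\[
|k|\,|\langle W_k,J_k\rangle|\le C\norm{W_k}^{4/5}\big(|k|\norm{W_k}_{H^{-2}}\big)^{1/5}|k|^{4/5}\norm{J_k}_{H^{2/5}}.
\]
Here $|k|\norm{W_k}_{H^{-2}}\le C\norm{\partial_1\vartheta_k}_{H^2}$ and $|k|^{4/5}\norm{J_k}_{H^{2/5}}\le C\norm{J_k}_{H^{6/5}}$. Sum in $k$ by H\"older's inequality. Since $\norm J_{H^{6/5}}\le CK\norm\bv_{H^{16/5}}$, estimate \eqref{vs} gives
\[
\Big|\int W\partial_1J\Big|\le CK^{9/5}Y^{9/20}D^{3/4}\le\eta D^2+C_\eta K^{72/25}Y^{18/25}.
\]
Similarly,
\[
K^2\norm\bv_{H^{5/2}}\le CK^2Y^{5/8}D^{3/8}\le\eta D^2+C_\eta K^{32/13}Y^{10/13}.
\]
Now test \eqref{Weq} with $W$ and use \eqref{remainder}. For small $\eta$ and $K$,
\[
\frac d{dt}\norm W^2+cD^2\le C\big(Y^2+K\norm{\partial_t\bu}_{H^2}+K^{72/25}Y^{18/25}+K^{32/13}Y^{10/13}\big).
\]
Both $18/25$ and $10/13$ exceed $2/3$. Integrating with \eqref{decay}, \eqref{Yp} and \eqref{ut}, we find
\[
K^2\le C\big(e^2+e^{1/2}K^{3/2}+K^3\big).
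\]
Hence $K\le Ce$. For small $e$, this bound extends to all times by continuity. Estimates \eqref{decay} and \eqref{stokes} then give \eqref{rate}.

\medskip
\emph{Step 4. Regularity.} By Lemma \ref{lem:known}(1), $\rho$ is Lipschitz in space and time on bounded intervals. So $\ba\in C(L^2)\cap L^2(V)$ is the unique weak solution of the linear Stokes system \eqref{aeq}, whose right side lies in $L^2_{\rm loc}(L^2)$. Galerkin approximation of this linear system justifies the tests in Step 2. With constants depending on the interval, those tests require no smallness, and they give $\ba\in L^1(0,T;H^2)$.

The Stokes estimate gives $\bu\in L^2(0,T;H^3)$, so transport gives $\rho\in C([0,T];H^3)$. A second use of the Stokes estimate gives $\bu\in L^1(0,T;H^4)$. Hence $\vartheta\in C([0,T];H^4)$ for every $T$, and the $L^2$ transport estimate for $W$ is valid. \qed

\subsection{Proof of Theorem \ref{thm:rate}(3)}

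Take $\varrho_0=\chi(x_2)\cos(2\pi x_1/L)$ with $\chi\in C_c^\infty(0,h)$. Let $(\bv,\varrho)$ solve \eqref{lin} with data $(0,\varrho_0)$. This solution contains only the horizontal frequencies $\pm2\pi/L$. Since $\norm{\rho-\bar\rho}\le\norm{\rho-\rs}$, the hypothesis and Theorem \ref{thm:select} give $\norm{\varrho(t)}\le C(1+t)^{-1}$.

Write $\int_0^t\bv=\nabla^\perp\psi(t)$ with $\psi(t)\in H^2_0$. Integrating \eqref{lin} in time gives
\[
\nu\Delta^2\psi(t)=-g\int_0^t\partial_1\varrho-\curl(\rho_s\bv(t)),\qquad
\frac{\varrho_0}{\rho_s'}=-\partial_1\psi(t)+\frac{\varrho(t)}{\rho_s'}.
\]
By Lemma \ref{lem:known}(3), $\bv$ is bounded in $H^1$. As the horizontal frequency is fixed, the first identity gives $\norm{\partial_1\psi(t)}_{H^4}\le C\log(2+t)$. Thus the functions $\xi_j=-\partial_1\psi(2^j)$ satisfy
\[
\norm{\xi_j}_{H^4}\le Cj,\qquad\norm{\xi_j-\varrho_0/\rho_s'}\le C2^{-j}\qquad(j\ge1).
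\]
By interpolation, $\sum_j\norm{\xi_{j+1}-\xi_j}_{H^s}<\infty$ for every $s<4$. Hence $\chi/\rho_s'\in H^s(0,h)$ for every $s<4$. Since $\chi$ is arbitrary and $1/\rho_s'$ is bounded away from zero, $\rho_s'\in H^s_{\rm loc}$ for every $s<4$. \qed

\section{Remaining questions}

We do not decide whether sorting is generic when all level sets are connected, as in the gravitational channel. By Remark \ref{rem:sharp}, the obstruction of Theorem \ref{thm:generic} is absent there.

For rough perturbations, Theorem \ref{thm:select} shows that the variance loss and the limiting $H^2$ norm of the velocity vanish to leading order. It does not show that they vanish for fixed $\eps$.

Finally, Theorem \ref{thm:stab} uses \ref{A5} and the $H^2$ regularity of $w$. Its proof does not cover gravity in a container with holes, or unsorted states for which $\delta$ is merely bounded above and below.

\end{document}
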